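\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\Rank}{rank}

\begin{document}

\title[Free loop space homology of hyperbolic complexes]{An Asymptotic Formula for the Free Loop Space Homology of Hyperbolic Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every rationally hyperbolic finite complex $X$, we give an asymptotic formula for the logarithm of the dimension of the free loop space homology in any $D$ consecutive degrees. The constant $D$ is explicit and the error term saves a power. This is the free loop analogue of the formula of F\'elix, Halperin and Thomas for homotopy groups. It sharpens the recent solution of Vigu\'e-Poirrier's conjecture, which concerns cumulative sums. We also show that a single Hodge summand attains the full exponential growth rate.
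\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a simply connected finite complex. We write $\mc LX$ and $\Omega X$ for its free and based loop spaces, and $b_j$ for rational Betti numbers. When $X$ is a closed manifold with a generic metric, $b_j(\mc LX)$ forces the existence of closed geodesics of Morse index $j$ or $j-1$. So one would like to know how large these numbers are, and in which degrees.

Exact answers exist only for special spaces. Beben and Seeliger~\cite{BS} computed $H_*(\mc LM)$ for most $(n-1)$-connected $2n$-manifolds $M$, and Berglund and B\"orjeson~\cite{BB} treated a larger class of highly connected manifolds. For general $X$ the aim is an asymptotic formula. Put $r_j=\Rank\pi_j(X)$, and call $X$ \emph{hyperbolic} if infinitely many $r_j$ are nonzero. In that case the radius of convergence $\rho$ of $\sum r_jt^j$ lies strictly between $0$ and $1$, and it is also the radius of convergence of $\sum b_j(\Omega X)t^j$ \cite[\S33]{FHT01}. F\'elix, Halperin and Thomas~\cite{FHT09} proved that
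$$
r_{k+2}+\cdots+r_{k+\dim X}=\rho^{-k+o(k)}.
$$

Less is known about $\mc LX$. Following Gromov~\cite{Gr}, Vigu\'e-Poirrier~\cite{Vi} conjectured that its Betti numbers grow exponentially when $X$ is hyperbolic. Special cases were settled in \cite{Vi,La1,La2,FHT13,HT}. Guo, Huang, Liu and Liu~\cite{GHLL} have recently proved the conjecture, in the form
\begin{equation}\label{ECumulative}
b_0(\mc LX)+\cdots+b_k(\mc LX)=\rho^{-k+o(k)}.
\end{equation}
This does not locate the homology: it is compatible with $H_*(\mc LX;\Q)$ vanishing on arbitrarily long intervals of degrees. To our knowledge, the corresponding formula for a bounded range of degrees was known only for particular families, such as wedges of spheres \cite[Theorem~$1'$]{FHT13}.

We prove it for all hyperbolic $X$. Let $m$ be the least odd integer with $r_m\neq0$, which exists because $H^*(X;\Q)$ is finite dimensional, and set
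$$
D=\sum_{j\leq m}(j-1)\,r_j .
$$

\begin{theorem}\label{TMain1}
Let $X$ be a simply connected hyperbolic finite complex. There is a constant $C$ such that, for all sufficiently large $k$,
$$
\rho^{-k}\exp\big(-Ck^{3/4}\log k\big)\;\leq\; b_k(\mc LX)+\cdots+b_{k+D-1}(\mc LX)\;\leq\; k^C\rho^{-k}.
$$
\end{theorem}

A sum over several degrees cannot be avoided. For the manifolds of~\cite{BS}, the homology vanishes in all degrees not congruent to $0$, $1$ or $2$ modulo $n-1$. Theorem~\ref{TMain1} implies~\eqref{ECumulative}, with $O(k^{3/4}\log k)$ in place of $o(k)$. Its proof does not use~\eqref{ECumulative} or the formula of~\cite{FHT09}.

The map that runs twice around each loop splits $H^*(\mc LX;\Q)$ into \emph{Hodge summands} $H^*_{(p)}(\mc LX)$, $p\geq0$, on which it acts by $2^p$. It is shown in \cite[Theorem~B]{GHLL} that the summands with $p\leq\eta k/\log k$ account for~\eqref{ECumulative}, for any $\eta>0$. That paper leaves open whether a fixed bound on $p$ is enough. For finite complexes it is enough, if growth is measured by the upper limit.

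\begin{theorem}\label{TMain2}
Let $X$ be a simply connected hyperbolic finite complex. There is an integer $p\geq1$ such that
$$
\limsup_{k\to\infty}\big(\dim H^k_{(p)}(\mc LX)\big)^{1/k}=\rho^{-1}.
$$
\end{theorem}

Two of our ingredients come from earlier work. Vigu\'e-Poirrier and Sullivan~\cite{VS} divided the model of $\mc LX$ by closed generators, and used the powers of the resulting even cocycle $\zeta$. From~\cite{GHLL} we take the ideas of removing a number of generators that grows with the degree, of counting long products of generators of one degree, and of interpolating between weighted sums.

The new step for Theorem~\ref{TMain1} is to show that a large space of classes survives multiplication by every power of $\zeta$. This amounts to a lower bound for the cohomology of the complex obtained by setting $\zeta=1$. That complex has no Hodge grading, and the method of~\cite{GHLL} depends on this grading. We replace it by a lifting argument based on word length (Proposition~\ref{PLift}). Theorem~\ref{TMain2} rests on a contraction estimate along the tower of connected covers (Lemma~\ref{LContract}).

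Recall that a Riemannian metric is \emph{bumpy} if all its closed geodesics, iterates included, are nondegenerate. Generic metrics are bumpy.

\begin{corollary}\label{CGeodesic}
Let $M$ be a closed simply connected rationally hyperbolic manifold with a bumpy metric. There is a constant $C$ such that, for all large $k$, at least $\rho^{-k}\exp(-Ck^{3/4}\log k)$ geometrically distinct closed geodesics have an iterate of length at most $Ck$ whose Morse index lies in $[k-1,k+D-1]$.
\end{corollary}

We do not know whether the lower bound in Theorem~\ref{TMain1} can be raised to $k^{-C}\rho^{-k}$, or whether $D$ can be bounded in terms of $\dim X$ alone. Nor do we prove exponential growth of closed geodesics for metrics that are not bumpy.

\section{A Lifting Lemma}

All vector spaces are rational. We work with free graded commutative algebras $\Lambda Y$, where $Y$ is finite dimensional in each degree and has only finitely many generators of degree $\leq0$, all of them odd. The words \emph{generator} and \emph{monomial} refer to a fixed homogeneous basis of $Y$. Let $-\kappa$ be the sum of the degrees of the negative generators. Then $\Lambda Y$ is finite dimensional in each degree and vanishes below degree $-\kappa$.

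We call $\Lambda Y$ a \emph{model} when it carries a differential of degree $1$ with $dY\subseteq\Lambda^{\geq1}Y$. For a complex $T$ we write $b_j(T)=\dim H^j(T)$ and $B_N(T)=\sum_{j\leq N}b_j(T)$. The first lemma goes back to~\cite{VS}.

\begin{lemma}\label{LQuotient}
Let $w$ be a closed generator of a model $T$, with $|w|\geq2$. Then
$$
b_j(T/(w))\leq\sum_{i\geq0}b_{j-i(|w|-1)}(T),
$$
and only the terms $i=0,1$ are needed if $|w|$ is even. In particular $B_N(T/(w))\leq(N+\kappa+1)B_N(T)$ for $N\geq0$.
\end{lemma}

\begin{proof}
The ideal $(w)$ is a shifted copy of $T$ if $|w|$ is even, and of $T/(w)$ if $|w|$ is odd. So the long exact sequence bounds $b_j(T/(w))$ by $b_j(T)+b_{j+1-|w|}(T)$ in the first case, and by $b_j(T)+b_{j+1-|w|}(T/(w))$ in the second. Iterate the second bound.
\end{proof}

\begin{lemma}\label{LCount}
Let $0<t<1$, $0<\tau<1$ and $z\geq1$. Suppose $zt^{|w|}\leq\tau$ for every even generator $w$ of $\Lambda Y$. Then the number of monomials of degree $j$ with at least $n$ factors is at most
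$$
t^{-j}z^{-n}\exp\Big(\frac{z}{1-\tau}\sum_{|w|\leq j+\kappa}t^{|w|}\Big),
$$
where the sum is over generators.
\end{lemma}

\begin{proof}
These monomials involve only generators of degree at most $j+\kappa$. Assign the value $zt^{|w|}$ to each such generator. Every monomial being counted then has value at least $t^jz^n$. The sum of the values of all monomials in these generators is the product of the numbers $1+zt^{|w|}$ for odd $w$ and $(1-zt^{|w|})^{-1}$ for even $w$. Each of these is at most $\exp(zt^{|w|}/(1-\tau))$.
\end{proof}

Now take a model $T=\Lambda(W\oplus Z\oplus Y)$ and an integer $q\geq1$, subject to the following conditions.
\begin{enumerate}
\item[(a)] $W$ is finite dimensional and lies in degrees $\geq2$, and $dW\subseteq\Lambda^{\geq2}W$.
\item[(b)] $Z$ lies in a single degree $k>0$, and $dZ\subseteq\Lambda^{\geq2}(W\oplus Z\oplus Y)$.
\item[(c)] The elements of $Z$ are closed in $E=T/(W)$, and $\Lambda^qZ\to H^*(E)$ is injective.
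\end{enumerate}
Let $U$ be a copy of $W$, with $\hat w\in U$ corresponding to $w$ and $|\hat w|=|w|-1$. Put $P_i=\dim\Lambda^iZ$. Let $\nu_n$ be the number of monomials in $\Lambda(W\oplus U\oplus Y)$ that have degree $nk$ and at least $2n$ factors.

\begin{proposition}\label{PLift}
Suppose $n_0\geq1$ satisfies $\sum_{n=n_0}^q\nu_nP_{q-n}\leq P_q/2$. Then
$$
P_q/2\;\leq\; B_{qk}(T)\cdot\dim(\Lambda U)^{\leq n_0k+\kappa}.
$$
\end{proposition}

\begin{proof}
Take the acyclic closure $\Lambda W\otimes\Lambda U$ of the minimal Sullivan algebra $\Lambda W$, that is, the model of its path fibration \cite[\S16(b)]{FHT01}. There $d\hat w-w$ is decomposable and lies in the ideal generated by $W$. Form
$$
\hat T=T\otimes_{\Lambda W}(\Lambda W\otimes\Lambda U)=T\otimes\Lambda U .
$$
The projection $\hat T\to E$ is a chain map, and its kernel $K$ is the ideal generated by $W\oplus U$.

Give the generators in $Z$ \emph{order} $2$ and all other generators order $1$. The order of a monomial is the sum of the orders of its factors. Let $F$ denote the span of the monomials of order at least $2q$, in $\hat T$, $E$ or $K$. By (b), and because $d$ has no constant terms, each of these spans is a subcomplex.

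We claim that $FK$ is acyclic. Let $\sigma$ be the derivation of degree $-1$ that sends $w\in W$ to $\hat w$ and kills the other generators. It preserves $FK$. The derivation $\theta=d\sigma+\sigma d$ sends each $x\in W\oplus U$ to $x$ plus an element of $\Lambda^{\geq2}(W\oplus U)$, and it sends $Z\oplus Y$ into $K$. Hence, on a monomial with $i$ factors from $W\oplus U$, it acts as multiplication by $i$, modulo monomials with more such factors. In $K$ we have $i\geq1$, and each degree is finite dimensional. So $\theta$ is an automorphism of the complex $FK$. It is also null homotopic, which proves the claim.

It follows that every cocycle of $FE$ lifts to a cocycle of $F\hat T$. Choose a linear lifting $f\mapsto\hat f$ on $\Lambda^qZ\subseteq FE$.

Consider a monomial of $F\hat T$ of degree $qk$ with exactly $q-n$ factors from $Z$. Its remaining factors have total degree $nk$, and there are at least $2n$ of them. So at most $\nu_nP_{q-n}$ such monomials exist. By hypothesis, there is therefore a subspace of $\Lambda^qZ$ of dimension at least $P_q/2$ on which $\hat f$ involves no monomial with $n\geq n_0$. For $f$ in this subspace,
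$$
\hat f\in\hat T_g:=T\otimes(\Lambda U)^{\leq g},\qquad g=n_0k+\kappa .
$$

Since $dU$ lies in the ideal generated by $W=W^{\geq2}$, the spaces $\hat T_i$ are subcomplexes. The quotient $\hat T_i/\hat T_{i-1}$ is $T\otimes(\Lambda U)^i$ with differential $d\otimes1$. By (c), the cocycles $\hat f$ just found are independent in $H^{qk}(\hat T_g)$. Thus
$$
P_q/2\leq b_{qk}(\hat T_g)\leq\sum_{i=0}^g b_{qk-i}(T)\dim(\Lambda U)^i ,
$$
and the result follows.
\end{proof}

\section{Connected Covers and Homotopy Groups}

From now on $X$ is a simply connected hyperbolic finite complex. The letters $C$ and $c$ stand for positive constants that depend only on $X$ and may change from line to line.

Let $(\Lambda V,d)$ be the minimal model of $X$, so that $\dim V^j=r_j$. Let $\bar V$ be a copy of $V$ with $|\bar v|=|v|-1$, and let $s$ be the derivation with $s(v)=\bar v$ and $s(\bar v)=0$. By~\cite{VS}, $H^*(\mc LX;\Q)$ is the cohomology of
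$$
A=\Lambda V\otimes\Lambda\bar V,\qquad d\bar v=-s(dv).
$$
We will often use the following consequence of minimality:
\begin{itemize}
\item[($*$)] each monomial of $d\bar v$ has exactly one barred factor and at least one unbarred factor, and its unbarred factors have degree less than $|v|$.
\end{itemize}
So $d$ preserves the number of barred factors, which we call the \emph{weight}. The part of weight $p$ computes $H^*_{(p)}(\mc LX)$; see \cite[\S2.1]{GHLL}.

The next proof is a weighted form of the argument for exponential growth in \cite[\S33]{FHT01}. Related upper bounds appear in~\cite{FHTr}.

\begin{proposition}\label{PUpper}
For every $k$ we have $\sum_{k\leq j<2k}r_j\rho^j\leq C$.
\end{proposition}

\begin{proof}
Put $h=\dim X+1\geq3$, and let $I_k$ be the set of integers $j$ with $k\leq j<k+k/h$. Fix $0<t<\rho$ and set $w_k=\sum_{j\in I_k}r_jt^j$. These numbers tend to $0$, so we may choose $k\geq2$ for which $w=w_k$ is largest. It suffices to bound $w$ in terms of $h$. We can then let $t\to\rho$ and cover each dyadic interval by a bounded number of sets $I_k$.

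The quotient $\Lambda V^{\geq k}$ of $\Lambda V$ is the model of a connected cover of $X$. By the mapping theorem (\cite{FH}, \cite[\S\S28--29]{FHT01}) its category is at most $\dim X$. So every product of $h$ of its cohomology classes of positive degree is zero. The generators in $W=\bigoplus_{j\in I_k}V^j$ are closed in $\Lambda V^{\geq k}$ for degree reasons. Hence $\Lambda^hW$ consists of coboundaries.

Let $\pi\colon\Lambda V^{\geq k}\to\Lambda W$ be the algebra map that kills the other generators. Then $\pi d$ vanishes on a monomial unless exactly one of its factors lies outside $W$. Let $R_i\subseteq\Lambda^iW$ be the space of components of word length $i$ of the elements $\pi(dv)$, $v\in V^{\geq k}$. We obtain
$$
\Lambda^hW\subseteq\sum_{i=2}^h\Lambda^{h-i}W\cdot R_i .
$$
The space $R_i$ lies in degrees belonging to $I_{ik}$, and its dimension in degree $j$ is at most $r_{j-1}$. So its Hilbert series at $t$ is at most $w_{ik-1}+w_{ik}\leq2w$.

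Suppose $w\geq2h$. Counting products of distinct generators shows that the Hilbert series of $\Lambda^hW$ at $t$ is at least $(w-h)^h/h!\geq(w/2)^h/h!$. The displayed inclusion bounds it above by $2hw^{h-1}$. Therefore $w\leq2^{h+1}h\cdot h!$.
\end{proof}

In particular, for $N\geq2$ and $\ell\geq1$,
\begin{equation}\label{EUpper}
r_j\rho^j\leq C,\qquad \sum_{j\leq N}r_j\rho^j\leq C\log N,\qquad \sum_{j>\ell}r_j\rho^je^{-j/\ell}\leq C .
\end{equation}

Let $A_\ell$ be the quotient of $A$ by all $v$ and $\bar v$ with $|v|\leq\ell$, so that $A_1=A$. Let $\Phi_{\ell,p}(t)$ be the Poincar\'e series of the cohomology of $A_\ell$ in weights at most $p$.

\begin{lemma}\label{LContract}
There is a constant $C$, independent of $p$ and $\beta$, with the following property. If $\Phi_{1,p}$ has radius of convergence greater than $\rho$, then for every $\beta\geq1$,
$$
\limsup_{\ell\to\infty}\,\log\Phi_{\ell,p}(\rho e^{\beta/\ell})\leq Ce^{6\beta/5}.
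$$
\end{lemma}

\begin{proof}
We suppress $p$. To pass from $A_\ell$ to $A_{\ell'}$, remove the unbarred generators in increasing order of degree, and then the barred ones. Each is closed at the time it is removed. The exact sequences of Lemma~\ref{LQuotient} split according to weight, and multiplication by a generator raises weight by $0$ or $1$. So removing a generator $w$ with $|w|\geq2$ multiplies the series by at most $(1-t^{|w|-1})^{-1}$, for $0<t<1$. A generator of degree $1$ is barred, and induction on the weight shows that removing it multiplies the series by at most $p+1$. Consequently there is $t_0>\rho$ at which all the series $\Phi_\ell$ converge. So
$$
M(\ell)=\log\Phi_\ell(\rho e^{\beta/\ell})
$$
is finite for large $\ell$. It is also nonnegative.

Let $\ell'$ be large, and put $\ell=\lceil5\ell'/6\rceil$ and $\beta'=\beta\ell'/\ell$. Then $\frac{11}{10}\beta\leq\beta'\leq\frac65\beta$. We may assume that $t=\rho e^{\beta/\ell}=\rho e^{\beta'/\ell'}$ is at most $\sqrt\rho$. The previous paragraph and Proposition~\ref{PUpper} give
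$$
\log\Phi_{\ell'}(\rho e^{\beta'/\ell'})\leq M(\ell)+C\sum_{\ell<j\leq\ell'}r_jt^j\leq M(\ell)+Ce^{6\beta/5}.
$$
On the other hand, $\Phi_{\ell'}$ is bounded by the Hilbert series of the algebra $A_{\ell'}$. So the last estimate in~\eqref{EUpper} gives
$$
\log\Phi_{\ell'}(\rho e^{-1/\ell'})\leq C .
$$
Now $\log\Phi_{\ell'}(t)$ is a convex function of $\log t$, and $(\beta+1)/(\beta'+1)\leq20/21$. Interpolating between the two bounds yields
$$
M(\ell')\leq\tfrac{20}{21}M(\ell)+Ce^{6\beta/5}.
$$
This recursion shows that $M$ is bounded, with upper limit at most $21Ce^{6\beta/5}$.
\end{proof}

\begin{proposition}\label{PLower}
There are constants $K$ and $c$ such that $\sum_{k<j\leq Kk}r_j\rho^j\geq c$ for all large $k$.
\end{proposition}

\begin{proof}
For $j>k$ let $z_j$ be the dimension of the space of closed generators of degree $j$ in $\Lambda V^{>k}$. Since $d$ is decomposable, these inject into cohomology. The series $\Phi_{1,0}$ is the Poincar\'e polynomial of $X$, so Lemma~\ref{LContract} applies with $p=0$ and $\beta=1$. It gives
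\begin{equation}\label{EClosed}
\sum_jz_j\rho^je^{j/k}\leq C
\end{equation}
for large $k$.

Put $u=\rho e^{1/k^2}$. We claim that $\sum z_ju^j>\rho/8$; the argument is that of \cite[Lemma~3.2]{GHLL}. Suppose not, and set $\sigma_N=\sum_{k<j\leq N}r_ju^j$. Since $r_j\leq z_j+\dim(\Lambda^{\geq2}V^{>k})^{j+1}$,
$$
\sigma_N\leq\frac\rho8+\frac1u\sum_{i\geq2}\sigma_{N-1}^{\,i}.
$$
If $\sigma_{N-1}\leq\rho/4$, the right side is at most $\rho/8+\rho/12$. So $\sigma_N\leq\rho/4$ for all $N$, by induction. This is impossible because $u>\rho$.

By~\eqref{EClosed}, the terms with $j>Kk$ contribute at most $Ce^{-K/2}$ to $\sum z_ju^j$. Choose $K$ so that this is at most $\rho/16$. For $j\leq Kk$ and large $k$ we have $z_ju^j\leq2r_j\rho^j$, so we may take $c=\rho/32$.
\end{proof}

\section{A Periodic Model}

Put $a=m-1$, an even integer. The generators of $V^{<m}$ have even degree, so they are closed. Divide $A$ by them. By ($*$), every $\bar y$ with $y\in V^m$ is then closed. Keep one such generator $\zeta=\bar y$, of degree $a$, and divide by the other $r_m-1$. Call the result $A'$.

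All the generators removed so far are even. Let $S$ be the sum of the numbers $|w|-1$ over them. Then $S+a\leq D$, and Lemma~\ref{LQuotient} gives
\begin{equation}\label{EWindow}
b_j(A')\leq C\max_{j-S\leq i\leq j}b_i(\mc LX).
\end{equation}

Now set
$$
T=A'/(\zeta-1).
$$
We grade $T$ by subtracting $a$ times the weight from the old degree. This does not change parities, and $d$ still has degree $1$. So $T$ is a model. Its generators are the $v$ with $|v|\geq m$, in degree $|v|$, and the $\bar v$ with $|v|\neq m$, now in degree $|v|-m$. Those of degree $\leq0$ come from $V^{<m}$ and are odd.

In each algebra that we count below, the generators are among $v$, $\bar v$ and $\hat v$, and have degree between $|v|-m$ and $|v|$. Put $\tau=\max(\rho,1/2)$. Suppose that $z\geq1$ and that $z\rho^{|w|}\leq\tau$ for every even generator $w$. Then Lemma~\ref{LCount} and~\eqref{EUpper} give, for $N\geq2$ and $j\leq N$,
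\begin{equation}\label{ECount}
\#\{\text{monomials of degree $j$ with at least $n$ factors}\}\leq\rho^{-j}z^{-n}N^{Cz}.
\end{equation}
The choice $z=1$ is always allowed.

\begin{lemma}\label{LTower}
For $N\geq2$, $i\leq N$ and $p\geq0$ we have $b_{i+ap}(A')\geq b_i(T)-N^C\rho^{p-N}$.
\end{lemma}

\begin{proof}
The projection $A'\to T$ maps the summand of weight $p$ isomorphically onto the span $T_p$ of the monomials with at most $p$ barred factors. It lowers degrees by $ap$. So $T_p$ is a subcomplex, and
$$
b_{i+ap}(A')\geq b_i(T_p)\geq b_i(T)-\dim(T/T_p)^i .
$$
The even generators of $T$ have degree at least $2$. So we may apply~\eqref{ECount} with $z=\rho^{-1}$ and $n=p$ to bound the last term.
\end{proof}

Write $\varepsilon(N)=N^{3/4}\log N$.

\begin{proposition}\label{PPeriodic}
For all large $N$ we have $B_N(T)\geq\rho^{-N}e^{-C\varepsilon(N)}$.
\end{proposition}

\begin{proof}
We will apply Proposition~\ref{PLift} to a quotient of $T$.

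\smallskip
\emph{Choice of $Z$.} Put $k_0=\lfloor N^{1/4}\rfloor$. By Proposition~\ref{PLower} there is $j\in(k_0,Kk_0]$ with $r_j\rho^j\geq c/k_0$. As long as $r_{j-a}>\rho^{a/2}r_j$, replace $j$ by $j-a$. Each replacement multiplies $r_j\rho^j$ by more than $\rho^{-a/2}$. By~\eqref{EUpper} the process therefore stops after $O(\log k_0)$ steps. We then have
$$
k_0/2\leq j\leq Kk_0,\qquad r_j-r_{j-a}\geq c\rho^{-j}/k_0 .
$$

By ($*$), the linear terms of $d\bar v$ in $T$ come only from monomials $\zeta w$ with $w\in V$. So on the barred copy of $V^j$, the linear part of $d$ takes values in $V^{j-a}$. Let $Z$ be its kernel, and choose the generators so that they include a basis of $Z$. The degree of $Z$ in $T$ is $k=j-m$, and $\dim Z\geq r_j-r_{j-a}$.

Put $q=\lfloor N/k\rfloor$. Then $k=O(N^{1/4})$ and $q=O(N^{3/4})$. There is a constant $C_0\geq1$, depending only on $X$, with
$$
2q/\dim Z\leq C_0N\rho^k .
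$$
The right side is less than $1$ for large $N$. Whatever the parity of $k$, the numbers $P_i=\dim\Lambda^iZ$ satisfy $P_i/P_{i-1}\geq(\dim Z-i+1)/i\geq\dim Z/2q$ for $1\leq i\leq q$. Hence
\begin{equation}\label{ERatio}
P_{q-n}\leq(C_0N\rho^k)^nP_q\qquad(0\leq n\leq q).
\end{equation}

\smallskip
\emph{Removing the generators of low degree.} Put $z=\sqrt{3C_0N}$, and let $\ell$ be the least integer with $z\rho^\ell\leq1/2$. Then $\ell=O(\log N)$, so $k>\ell$ for large $N$.

Remove from $T$ the unbarred generators of degree at most $\ell+m$, in increasing order. Then remove the even barred generators whose degree in $T$ is at most $\ell$. Call the result $T'$. Each generator has degree at least $2$, and is closed at the time it is removed, by minimality and ($*$). By~\eqref{EUpper}, their number is at most $C\rho^{-\ell}\leq Cz$. So Lemma~\ref{LQuotient} gives
\begin{equation}\label{ELow}
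B_N(T')\leq N^{Cz}B_N(T).
\end{equation}

\smallskip
\emph{Lifting.} Let $W$ be spanned by the unbarred generators of $T'$ of degree less than $j$, and let $Y$ be spanned by the generators outside $W\oplus Z$. Condition (a) of Proposition~\ref{PLift} holds by minimality, and (b) holds by the choice of $Z$. By ($*$), the elements of $Z$ are closed in $E=T'/(W)$. Moreover, $d(E)$ lies in the ideal generated by the unbarred generators, which meets $\Lambda Z$ only in $0$. So (c) holds too.

Every even generator of $W\oplus U\oplus Y$ has degree greater than $\ell$. So~\eqref{ECount} applies with our $z$, and gives $\nu_n\leq\rho^{-nk}z^{-2n}N^{Cz}$ for $n\leq q$. Together with~\eqref{ERatio},
$$
\nu_nP_{q-n}\leq(C_0N/z^2)^nN^{Cz}P_q=3^{-n}N^{Cz}P_q .
$$
The hypothesis of Proposition~\ref{PLift} therefore holds for some $n_0=O(\sqrt N\log N)$. For this $n_0$ we have $n_0k+\kappa=O(\varepsilon(N))$. By~\eqref{ECount} with $z=1$,
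$$
\dim(\Lambda U)^{\leq n_0k+\kappa}\leq e^{C\varepsilon(N)}.
$$
Finally, taking $n=q$ in~\eqref{ERatio} and using $qk>N-k$, we get
$$
P_q\geq\rho^{-qk}(C_0N)^{-q}\geq\rho^{-N}e^{-C\varepsilon(N)}.
$$
Since $qk\leq N$, Proposition~\ref{PLift} gives $B_N(T')\geq\rho^{-N}e^{-C\varepsilon(N)}$. Now apply~\eqref{ELow}.
\end{proof}

\section{Proof of Theorem~\ref{TMain1}}

For the upper bound, apply~\eqref{ECount} to $A$ with $z=1$. This gives $b_j(\mc LX)\leq\dim A^j\leq j^C\rho^{-j}$ for $j\geq2$.

We turn to the lower bound. By Proposition~\ref{PPeriodic}, there is a constant $C_1$ such that for each large $N$ some degree $i\leq N$ satisfies
$$
b_i(T)\geq\rho^{-N}e^{-C_1\varepsilon(N)}.
$$
By Lemma~\ref{LTower}, there is then a constant $C_2$ such that
\begin{equation}\label{EProgression}
b_{i+ap}(A')\geq\tfrac12\rho^{-N}e^{-C_1\varepsilon(N)}\qquad\text{for every }p\geq C_2\varepsilon(N).
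\end{equation}

Given a large integer $k$, put $p_0=\lceil C_2\varepsilon(k)\rceil$ and $N=k-ap_0$. Then $p_0\geq C_2\varepsilon(N)$ and $i+ap_0\leq k$. So we can choose $p\geq p_0$ with
$$
k+S\leq i+ap<k+S+a .
$$
By~\eqref{EProgression}, $b_{i+ap}(A')\geq\rho^{-k}e^{-C\varepsilon(k)}$. By~\eqref{EWindow}, the same bound holds, with a larger $C$, for $b_j(\mc LX)$ in some degree $j$ with $k\leq j<k+S+a$. Since $S+a\leq D$, the theorem follows. \qed

\section{Proof of Theorem~\ref{TMain2}}

The upper bound in Theorem~\ref{TMain1} shows that every $\Phi_{1,p}$ has radius of convergence at least $\rho$. The summand of weight $0$ is finite dimensional. So it suffices to find a $p$ for which the radius of $\Phi_{1,p}$ is not greater than $\rho$.

For large $k$, the interval $(k,Kk]$ is covered by a bounded number of intervals $(3\ell/2,2\ell]$ with $\ell\geq k/2$. By Proposition~\ref{PLower}, there are therefore infinitely many $\ell$ with
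$$
\sum_{3\ell/2<j\leq2\ell}r_j\rho^j\geq c .
$$
For such an $\ell$, consider the generators $\bar v$ with $3\ell/2<|v|\leq2\ell$. They are closed in $A_\ell$, since $dv=0$ there for degree reasons. Their products are independent in cohomology, since coboundaries lie in the ideal generated by $V$.

Fix $p\geq1$ and $\beta\geq1$, and put $t=\rho e^{\beta/\ell}$. For large $\ell$, the numbers $t^{|\bar v|}$ attached to these generators have sum at least $ce^{3\beta/2}$, and the largest of them tends to $0$ as $\ell\to\infty$. Counting products of $p$ distinct generators gives
$$
\Phi_{\ell,p}(\rho e^{\beta/\ell})\geq\frac1{p!}\Big(\frac c2e^{3\beta/2}\Big)^p
$$
for infinitely many $\ell$.

Suppose the radius of $\Phi_{1,p}$ exceeds $\rho$. Then Lemma~\ref{LContract} implies
$$
p\big(\tfrac32\beta-\log p-C\big)\leq Ce^{6\beta/5},
$$
with $C$ independent of $p$ and $\beta$. For $p\geq4$ we may take $\beta=\frac56\log p$, and the inequality becomes $\frac14\log p\leq2C$. This fails once $p$ is large enough. \qed

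\section{Proof of Corollary~\ref{CGeodesic}}

By an estimate of Gromov (\cite{Gr}; see also~\cite{BZ}), there is a constant $C_1$, depending on the metric, such that every class in $H_j(\mc LM;\Q)$ with $j\geq1$ is carried by loops of length at most $C_1j$. Let $\mu_j$ be the number of critical circles of the energy that have index $j$ and length at most $C_1(k+D)$.

These circles are nondegenerate, and one of index $j$ contributes at most one class in each of the degrees $j$ and $j+1$. So for $k>\dim M$ and $k\leq j<k+D$, the Morse inequalities give
$$
b_j(\mc LM)\leq\mu_j+\mu_{j-1}.
$$
By Theorem~\ref{TMain1},
$$
\mu_{k-1}+\cdots+\mu_{k+D-1}\geq\tfrac12\rho^{-k}e^{-C\varepsilon(k)}.
$$
The lengths of closed geodesics have a positive lower bound. Hence one geometric closed geodesic, with its two orientations and their iterates, accounts for $O(k)$ of these circles. This factor is absorbed by increasing $C$. \qed

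\end{document}
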